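\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defin}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}
\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\wh}{\widehat}
\nc{\kk}{\Bbbk}
\nc{\Y}{\mathcal Y}
\nc{\LY}{L\mathcal Y}
\nc{\Z}{\mathcal Z}
\nc{\C}{\mathcal C}
\nc{\K}{\mathcal K}
\nc{\U}{\mathcal U}
\nc{\CO}{\mathcal O}
\nc{\HH}{\mathbb H}
\nc{\Tang}{\mathbb T}
\nc{\bX}{\mathbf X}
\nc{\be}{\mathbf e}
\nc{\one}{\mathbf 1}
\nc{\Dmod}{\mathfrak D}
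\nc{\vDmod}{\mathfrak D^{\mathrm{der}}}
\nc{\QCoh}{\on{QCoh}}
\nc{\ICoh}{\on{IndCoh}}
\nc{\Perf}{\on{Perf}}
\nc{\Vect}{\mathrm{Vect}}
\nc{\Fil}{\mathrm{Fil}}
\nc{\Fun}{\on{Fun}}
\nc{\End}{\on{End}}
\nc{\Hom}{\on{Hom}}
\nc{\Ind}{\on{Ind}}
\nc{\Sym}{\on{Sym}}
\nc{\Spec}{\on{Spec}}
\nc{\Corr}{\mathsf{Corr}}
\nc{\Tr}{\on{Tr}}
\nc{\tr}{\mathsf{tr}}
\nc{\ev}{\mathsf{ev}}
\nc{\id}{\mathrm{id}}
\nc{\dR}{\mathrm{dR}}
\nc{\pt}{\mathrm{pt}}
\nc{\op}{\mathrm{op}}
\nc{\rev}{\mathrm{rev}}
\nc{\cpt}{\mathrm{cpt}}
\nc{\UQ}{\U^{\QCoh}}
\nc{\sotimes}{\overset{!}{\otimes}}

\begin{document}

\title{The center of $\HH(\Y)$ via the Hodge degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Y$ be a perfect bounded derived stack with perfect cotangent complex. A theorem of Beraldo identifies the Drinfeld center of $\HH(\Y)$, the categorified ring of differential operators, with derived D-modules on the loop stack of $\Y$. We give a shorter proof in the same generality. Once the order filtration is remembered, compact derived D-modules form a full subcategory of ordinary filtered D-modules. We show that the compact objects in the trace of a filtered version of $\HH(\Y)$ form the same subcategory. To pass from the trace to the center, we prove that $\Y$ is Gorenstein.
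\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\ssec{Overview}

\sssec{}
We work over a field $\kk$ of characteristic zero. In \cite{Be}, Beraldo attaches to a derived stack $\Y$ a monoidal DG category $\HH(\Y)$ of sheaves on the formal neighbourhood of the diagonal. He describes its center in terms of D-modules on the loop stack $\LY := \Y \times_{\Y\times\Y} \Y$.

The difficulty is that $\LY$ is usually unbounded. On an unbounded stack $X$, the usual category $\Dmod(X)$ has to be replaced by a variant $\vDmod(X)$. This is not a category of ind-coherent sheaves, and much of \cite{Be} goes into building a sheaf theory around it.

\begin{example}
Take $X = \Spec \kk[\eta]$, with $\eta$ of degree $-2$. The endomorphisms of the free object of $\vDmod(X)$ form the Weyl algebra $\kk\langle \eta, \partial\rangle$. Those of its image in $\Dmod(X) \simeq \Vect$ form the larger algebra $\End_\kk(\kk[\partial])$, which contains operators of infinite order. For each $n$, however, the two algebras have the same operators of order at most $n$.
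\end{example}

\sssec{}
Our proof rests on this last observation. We keep the order filtration throughout, by working over $\mathbb A^1/\mathbb G_m$, and discard it at the end. All comparisons then take place inside ordinary categories of ind-coherent sheaves, and no functoriality of $\vDmod$ is needed.

\ssec{The main results}

The definitions of $\HH$ and $\vDmod$ are recalled in Section \ref{ssec:defs}. We prove the main theorem of \cite{Be} under its original hypotheses.

\begin{mainthm} \label{main}
Suppose that the stack $\Y$ is perfect and bounded, and that its cotangent complex is perfect. There is a canonical equivalence
$$\Z(\HH(\Y)) \simeq \vDmod(\LY).$$
\end{mainthm}

The equivalence is the composition of $\Tr(\HH(\Y)) \simeq \vDmod(\LY)$ (Theorem \ref{thm:trace}) and $\Z(\HH(\Y)) \simeq \Tr(\HH(\Y))$ (Theorem \ref{thm:center}). The proof also describes the adjunction between $\HH(\Y)$ and its center, see Section \ref{ssec:adjunction}.

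\ssec{Relation to earlier work}

\sssec{}
The proof in \cite{Be} extends the sheaf theory $\ICoh_0$ of \cite{AG} to unbounded stacks and equips it with pushforwards, pullbacks, base change and descent. It then matches a relative bar construction of $\HH(\Y)$ with a \v Cech nerve, as simplicial categories. The later computations of \cite{Sph} and \cite{SV} proceed by excision for the same sheaf theory. We use none of these steps, nor the duality theory for $\ICoh_0$.

From \cite{Be} we take the definitions, and the idea of reaching the trace of $\HH(\Y)$ from that of $\QCoh(\Y)$ in two stages. Lemma \ref{lem:kunneth} is a form of the exterior product formulas of \cite[Sections 4.4 and 5.5]{Be}. We prove it here: no result of \cite{Be} is assumed.

\sssec{}
In \cite{Be}, center and trace are identified through the assertion that $\HH(\Y)$ is pivotal. That assertion fails for $\Y = \mathbb P^1$, see Remark \ref{rem:pivotal}. We use instead that the dualizing complex of $\Y$ is invertible. Theorem \ref{main} is unaffected, but the formula for the adjunction acquires a twist.

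\sssec{}
Mapping the trace of a convolution category to sheaves on a loop space is a standard technique, see \cite{BFN, BN, BNP, Zhu}. The comparison of center and trace through a self-duality of the regular bimodule is also standard, see \cite{BN}. The 2-category of kernels goes back to Lu--Zheng and Fargues--Scholze, and we follow \cite{HM}. The Hodge degeneration is due to Simpson \cite{Si}, and in the present generality to \cite{Book}. A different link between filtered D-modules and loop spaces, for smooth stacks, is studied in \cite{Ch}.

\ssec{Conventions}

\sssec{}
DG categories are cocomplete and functors are continuous, as in \cite{Book}. We write $\C^\cpt$ for the compact objects of $\C$, and $\C^\vee := \Fun(\C,\Vect)$. The image of a functor $j$ generates the target if and only if the right adjoint $j^R$ is conservative. For a monoidal DG category $A$, we set
$$
A^e := A \otimes A^\rev, \qquad \Z(A) := \Fun_{A^e}(A,A), \qquad \Tr(A) := A \otimes_{A^e} A.
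$$
Let $\ev: \Z(A) \to A$ be evaluation at $\one$, and let $\tr: A \to \Tr(A)$ be the functor $x \mapsto \one \otimes x$.

A commutative square $\tau \circ j \simeq k \circ \tau'$, with $j$ and $k$ drawn horizontally, is \emph{adjointable} if $j^R$ and $k^R$ are continuous and the mate $\tau' j^R \to k^R \tau$ is invertible.

\sssec{}
Our prestacks are locally almost of finite type and admit deformation theory. As in \cite{Be}, a \emph{stack} is in addition algebraic and quasi-compact, with affine diagonal. It is \emph{bounded} if it is eventually coconnective, and \emph{perfect} if $\QCoh(X) \simeq \Ind(\Perf(X))$. Perfect stacks are closed under fiber products, and
\begin{equation} \label{eqn:BFN}
\QCoh(X_1) \otimes_{\QCoh(V)} \QCoh(X_2) \simeq \QCoh(X_1 \times_V X_2)
\end{equation}
for such stacks, see \cite[Proposition 3.24 and Theorem 4.7]{BFN}.

\sssec{}
Set $B := \mathbb A^1/\mathbb G_m$ and $\Fil := \QCoh(B)$. A quasi-coherent (or ind-coherent) sheaf on $X \times B$ is a sequence $\cdots \to F_d \to F_{d+1} \to \cdots$ of such sheaves on $X$. Restriction to the open point $\pt \to B$ takes the colimit. We call $F$ \emph{termwise perfect} if each $F_d$ is perfect, and we say that $F$ has \emph{level $\geq n$} if $F_d = 0$ for $d<n$.

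For a sheaf $P$ on $X$, let $P(n)$ be the sequence equal to $P$ for $d \geq n$ and to zero for $d<n$. Thus $\Hom(P(n),F) \simeq \Hom(P,F_n)$. We write $P$ for $P(0)$.

\ssec{Contents of the paper}

Section \ref{sec:outline} outlines the argument. Section \ref{sec:icoh} collects the definitions and the foundational results that we quote. Section \ref{sec:models} gives a criterion for recognizing $\vDmod$. Sections \ref{sec:trace} and \ref{sec:center} compute the trace and the center.

\section{Outline of the center computation} \label{sec:outline}

\ssec{Computing the trace}

\sssec{}
The de Rham prestack of a stack $X$ is the open fiber of a prestack $X_{\mathrm{Hod}}$ over $B$. Ind-coherent sheaves on $X_{\mathrm{Hod}}$ are filtered D-modules. Replacing $\Y_\dR$ by $\Y_{\mathrm{Hod}}$ in the definition of $\HH(\Y)$ gives a $\Fil$-linear monoidal category $H$. Composition of kernels yields a square
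$$
\begin{tikzcd}
\QCoh(\LY \times B) \arrow[r,"j"] \arrow[d,"\Upsilon"'] & \Tr(H/\Fil) \arrow[d,"\tau"] \\
\ICoh(\LY \times B) \arrow[r] & \ICoh((\LY)_{\mathrm{Hod}}).
\end{tikzcd}
$$

\sssec{}
We check two things: the square is adjointable, and $j^Rj$ sends a set of compact generators to termwise perfect objects. Since $\Upsilon$ is fully faithful on perfect complexes, $\tau$ is then fully faithful on compact objects. The filtered version of $\vDmod(\LY)$ has the same two properties by definition. The two categories therefore have the same compact objects.

\ssec{From the trace to the center}

Restricting to constant loops and taking de Rham cohomology gives a functional on $\Tr(\HH(\Y))$. Such a functional is the same as a map of bimodules $\HH(\Y) \to \HH(\Y)^\vee$. This map is an equivalence because $\Y$ is Gorenstein.

\section{Ind-coherent sheaves on formal thickenings} \label{sec:icoh}

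\ssec{Recollections}

\sssec{} \label{sssec:icoh}
By \cite[Volume 2, Chapter 3]{Book}, $\ICoh$ is a lax symmetric monoidal functor on correspondences of prestacks. It has pullbacks $f^!$ for all maps and pushforwards $f_*$ for inf-schematic maps.

Let $f$ be a \emph{nil-isomorphism}, that is, a map inducing an isomorphism of reduced prestacks. Then $f$ is inf-schematic, $f_*$ is left adjoint to $f^!$, and $f^!$ is conservative. Let $g$ be another map with the same target, and let $f'$, $g'$ be the base changes of $f$, $g$ along each other. The adjunctions for $f$ and $f'$ give maps
\begin{equation} \label{eqn:mates}
f'_* g'^! \to g^! f_*, \qquad
f_*(x \sotimes f^! y) \to f_* x \sotimes y, \qquad
g'_* f'^! \to f^! g_*,
\end{equation}
the last one for $g$ inf-schematic. These maps are the base-change and projection isomorphisms.

\sssec{} \label{sssec:upsilon}
The functor $\Upsilon: \QCoh(X) \to \ICoh(X)$, given by $F \mapsto F \otimes \omega_X$, is symmetric monoidal and commutes with pullbacks. It is always fully faithful on $\Perf(X)$. If $X$ is a bounded stack, it is fully faithful on $\QCoh(X)$. See \cite[Volume 1, Chapter 6, Sections 3 and 4]{Book}; both assertions pass from schemes to stacks by smooth descent.

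\ssec{The deformation to the normal bundle}

\sssec{}
A \emph{thickening} is a nil-isomorphism $e: X \to \wh X$, where $X$ is a perfect stack and the relative tangent complex $\Tang_e$ lies in $\Upsilon(\Perf(X))$. The identity of $X$ is a thickening. So is $X \to X_\dR$, when the cotangent complex of $X$ is perfect. Thickenings are closed under fiber products of arrows.

\sssec{} \label{sssec:deformation}
The deformation to the normal bundle of \cite[Volume 2, Chapter 9, Section 2]{Book}, taken modulo $\mathbb G_m$, attaches to $e$ a nil-isomorphism
$$ \be: \bX := X \times B \longrightarrow \wh\bX $$
over $B$, whose fiber at the open point is $e$. We call $\be$ the \emph{deformation} of $e$.

This construction preserves identity arrows and fiber products. Indeed, the \v Cech nerve of $\be$, pulled back to $\mathbb A^1$, is by definition the formal completion along $X \times \mathbb A^1$ of
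$$
\on{Maps}_{\mathbb A^1}(\mathrm{Bifurc}^\bullet, X \times \mathbb A^1)
\underset{\on{Maps}_{\mathbb A^1}(\mathrm{Bifurc}^\bullet, \wh X \times \mathbb A^1)}{\times}
(\wh X \times \mathbb A^1).
$$
Here $\mathrm{Bifurc}^\bullet$ is a cosimplicial $\mathbb A^1$-scheme that does not depend on $e$. This expression is trivial for $e = \id$ and commutes with fiber products in $e$. A nil-isomorphism is recovered functorially from its \v Cech nerve, by \cite[Volume 2, Chapter 5, Theorem 2.3.2]{Book}.

\sssec{} \label{sssec:PBW}
The monad $\be^!\be_*$ is $\Fil$-linear. It therefore amounts to a filtered monad $\U^{\leq \bullet}$ on $\ICoh(X)$, with
$$ \big(\be^!\be_* F(n)\big)_d \simeq \U^{\leq d-n}(F). $$
This is, by definition, the PBW filtration on $\U := e^!e_*$. By \cite[Volume 2, Chapter 9, Theorem 6.1.2]{Book}, it vanishes for $n<0$, the unit $\id \to \U^{\leq 0}$ is invertible, and
$$ \on{gr}^n \U \simeq \Sym^n(\Tang_e) \sotimes -. $$
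In particular, each $\U^{\leq n}$ preserves $\Upsilon(\Perf(X))$. If $X$ is bounded, it also preserves $\Upsilon(\QCoh(X))$.

\ssec{The DG categories $\HH$ and $\vDmod$} \label{ssec:defs}

\sssec{} \label{sssec:icoh0}
Let $e: X \to \wh X$ be a nil-isomorphism, with $X$ a bounded perfect stack. Define $\ICoh_0(\wh X) \subseteq \ICoh(\wh X)$ to be the full subcategory of those $c$ with $e^!c \in \Upsilon(\QCoh(X))$. If $e$ is a thickening, or the deformation of one, Section \ref{sssec:PBW} gives an adjunction
$$ e_*\Upsilon: \QCoh(X) \rightleftarrows \ICoh_0(\wh X) : \Upsilon^{-1}e^!. $$
It is $\QCoh(\wh X)$-linear, and its right adjoint is continuous and conservative.

\sssec{}
For $\Y$ as in Theorem \ref{main}, apply this to the diagonal $u: \Y \to \Y \times_{\Y_\dR} \Y$ and set
$$ \HH(\Y) := \ICoh_0(\Y \times_{\Y_\dR} \Y), \qquad \delta := u_*\Upsilon: \QCoh(\Y) \to \HH(\Y). $$
The functor $\delta$ takes tensor products to convolution products $\star$, and its image generates $\HH(\Y)$. Hence $\HH(\Y)$ is monoidal under convolution.

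\sssec{} \label{sssec:Dder}
Now let $e: X \to \wh X$ be any thickening. Restrict the filtered monad $\U^{\leq \bullet}$ to $\Perf(X) \simeq \Upsilon(\Perf(X))$, and ind-extend each term. The result is a filtered monad on $\QCoh(X)$, which $\Upsilon$ intertwines with $\U^{\leq\bullet}$. Its colimit is denoted $\UQ$. Following \cite[Section 5.1]{Be}, set
$$ \vDmod(e) := \UQ\text{-mod}(\QCoh(X)), \qquad \vDmod(X) := \vDmod(X \to X_\dR). $$

\section{Recognizing derived D-modules} \label{sec:models}

\ssec{The bounded case}

\begin{defin}
Let $e: X \to \wh X$ be a nil-isomorphism, with $X$ a perfect stack. A \emph{model} of $e$ is an adjointable square
$$
\begin{tikzcd}
\QCoh(X) \arrow[r,"j"] \arrow[d,"\Upsilon"'] & \C \arrow[d,"\tau"] \\
\ICoh(X) \arrow[r,"e_*"] & \ICoh(\wh X)
\end{tikzcd}
$$
in which the image of $j$ generates $\C$.
\end{defin}

\sssec{}
Let $F \in \QCoh(X)$ and $c \in \C$. By adjointability, the map $\Hom(jF,c) \to \Hom(\tau jF, \tau c)$ is identified with
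\begin{equation} \label{eqn:hom}
\Upsilon: \Hom(F, j^Rc) \longrightarrow \Hom(\Upsilon F, \Upsilon j^R c).
\end{equation}

\begin{lem} \label{lem:bounded}
If $X$ is bounded, then in any model $\tau$ is an equivalence onto $\ICoh_0(\wh X)$.
\end{lem}

\begin{proof}
The map \eqref{eqn:hom} is invertible for all $F$ and $c$, so $\tau$ is fully faithful. It lands in $\ICoh_0(\wh X)$ because $e^!\tau \simeq \Upsilon j^R$. Its image contains the objects $e_*\Upsilon F$, and these generate $\ICoh_0(\wh X)$ because $e^!$ is conservative.
\end{proof}

\ssec{Beyond the bounded case}

\begin{defin}
Let $\be$ be the deformation of a thickening $e: X \to \wh X$. A $\Fil$-linear model of $\be$ is \emph{finite} if $j^Rj(P)$ is termwise perfect for all $P$ in some set of compact generators of $\QCoh(X)$.
\end{defin}

\begin{prop} \label{prop:recognition}
For any finite model $\C$ of $\be$, there is a canonical equivalence $\C \otimes_\Fil \Vect \simeq \vDmod(e)$.
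\end{prop}

\begin{proof}
Let $P$ and $P'$ belong to the given set of generators. For $F = P(m)$ and $c = jP'(n)$, the map \eqref{eqn:hom} reads
$$ \Hom(P,E) \longrightarrow \Hom(\Upsilon P, \Upsilon E), \qquad E := (j^RjP')_{m-n}. $$
It is invertible, since $P$ and $E$ are perfect. The objects $jP(m)$ are compact generators of $\C$. Hence $\tau$ identifies $\C^\cpt$ with the thick subcategory
$$ \mathcal T \subseteq \ICoh(\wh\bX) $$
generated by all $\be_*\Upsilon P(m)$, for $P \in \Perf(X)$ and $m \in \mathbb Z$. This identification is $\Perf(B)$-linear. Thus every finite model is canonically equivalent to $\Ind(\mathcal T)$ as a $\Fil$-module.

It remains to treat one finite model. Regard the filtered monad of Section \ref{sssec:Dder} as a $\Fil$-linear monad on $\QCoh(\bX)$, and let $\C$ be its category of modules. The functor $\Upsilon$ intertwines this monad with $\be^!\be_*$, whose modules form $\ICoh(\wh\bX)$ by Barr--Beck. We obtain $\tau: \C \to \ICoh(\wh\bX)$, compatible with the free and the forgetful functors. So $\C$ is a model, and it is finite by Section \ref{sssec:PBW}. Tensoring the monadic adjunction with $\Vect$ over $\Fil$ replaces the monad by its colimit $\UQ$.
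\end{proof}

\ssec{Exterior products}

\begin{lem} \label{lem:kunneth}
For $i = 1,2$, let $e_i: X_i \to \wh X_i$ be a thickening of a bounded stack, or the deformation of one. Let $\wh X_i \to V$ be maps to a perfect stack. Then the exterior product
$$
\tau: \ICoh_0(\wh X_1) \otimes_{\QCoh(V)} \ICoh_0(\wh X_2) \longrightarrow \ICoh(\wh X_1 \times_V \wh X_2),
$$
together with $j := e_{1*}\Upsilon \otimes e_{2*}\Upsilon$, is a model of $e := e_1 \times_V e_2$. If $X_1 \times_V X_2$ is bounded, then $\tau$ is an equivalence onto $\ICoh_0(\wh X_1 \times_V \wh X_2)$.
\end{lem}

\begin{proof}
The source of $j$ is $\QCoh(X_1 \times_V X_2)$ by \eqref{eqn:BFN}. Tensor the two $\QCoh(V)$-linear adjunctions of Section \ref{sssec:icoh0}. This shows that the image of $j$ generates and that $j^R = \Upsilon^{-1}e_1^! \otimes \Upsilon^{-1}e_2^!$. Exterior products commute with pullbacks, so $\Upsilon j^R \simeq e^!\tau$. On $F_1 \otimes F_2$, the mate $e_*\Upsilon \to \tau j$ of this isomorphism is the map
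$$ e_*(\Upsilon F_1 \boxtimes_V \Upsilon F_2) \longrightarrow e_{1*}\Upsilon F_1 \boxtimes_V e_{2*}\Upsilon F_2. $$
It is invertible by the first two formulas of \eqref{eqn:mates}, applied to one factor at a time. So the square commutes and is adjointable. The last claim follows from Lemma \ref{lem:bounded}.
\end{proof}

\section{The trace of $\HH(\Y)$} \label{sec:trace}

From now on, $\Y$ is as in Theorem \ref{main}. In this section, undecorated products are taken over $B$, and undecorated tensor products of categories over $\Fil$.

\ssec{The comparison functor} \label{ssec:tau}

\sssec{}
Let $p: Y \to R$ be the deformation of $\Y \to \Y_\dR$, so that $Y = \Y \times B$ and $R = \Y_{\mathrm{Hod}}$. Put
$$ W := Y \times Y, \qquad S := R \times R, \qquad G := Y \times_R Y \simeq W \times_S R, \qquad L := Y \times_W Y = \LY \times B. $$
By Section \ref{sssec:deformation}, each of the natural maps
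$$ u: Y \to G, \qquad W \to W \times_S W, \qquad \gamma: Y \to Y \times_S W, \qquad L \to Y \times_S R, \qquad L \to R \times_S R $$
is the deformation of a thickening. The last one is the deformation of $\LY \to (\LY)_\dR$.

Set $Q := \QCoh(Y)$ and $H := \ICoh_0(G)$, and again write $\delta := u_*\Upsilon: Q \to H$. As before, $H$ and $\delta$ are monoidal. By \eqref{eqn:BFN}, we have $Q^e \simeq \QCoh(W)$ and $Q \otimes_{Q^e} Q \simeq \QCoh(L)$.

\sssec{} \label{sssec:kernels}
We recall the 2-category of kernels, see \cite[Section 4.1]{HM}. Let $\Corr_S$ be the category of correspondences among prestacks inf-schematic over $S$. It is symmetric monoidal under $\times_S$ and each object is self-dual, so it is enriched in itself. Applying $\ICoh$ gives a category $\K$ enriched in $\Fil$-modules, with
$$
\K(T,X) = \ICoh(X \times_S T), \qquad k \circ k' = \mathrm{pr}_{13*}\big(\mathrm{pr}_{12}^!k \sotimes \mathrm{pr}_{23}^!k'\big).
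$$
Given $f: X \to X'$, composition with the graph of $f$ is the functor $f_*: \K(T,X) \to \K(T,X')$. Composition with the transposed graph is $f^!$. Through kernels on the diagonal, $\QCoh(X)$ acts on $\K(T,X)$ and $\K(X,T)$ in the usual way.

The prestacks $W$, $Y$ and $R$ are objects of $\K$. Indeed, at the reduced level, their maps to $S$ are the identity of $W$ or the diagonal $\Delta: Y \to W$, which is affine.

\begin{lem} \label{lem:bimodule}
The exterior product is a monoidal functor $\ICoh(G)^e \to \K(W,W)$. Under it, $\K(R,W)$ and $\K(W,R)$ become the regular left and right modules $\ICoh(G)$.
\end{lem}

\begin{proof}
In $\Corr_R$, the convolution algebra $G$ is $\End(Y) = Y \otimes Y^\vee$. Its regular bimodule structure comes from the tautological actions on the two factors. The exterior product $\Corr_R \times \Corr_R \to \Corr_S$ and the restriction to the diagonal $\rho: \Corr_S \to \Corr_R$ are symmetric monoidal, and their composition is $\otimes$.

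Write $W = Y \boxtimes Y^\vee$, so that $\End(W) = G \boxtimes G^\rev$. We have $\K(R,W) = \ICoh(\rho W)$ and $\K(W,R) = \ICoh(\rho W^\vee)$, with the actions induced by those of $\End(W)$ on $W$ and $W^\vee$. As $\rho W = Y \otimes Y^\vee$ and $\rho W^\vee = Y^\vee \otimes Y$, these are the regular modules.
\end{proof}

\sssec{}
Embed $H$ in both of these modules. The composition $\K(W,R) \otimes_{\K(W,W)} \K(R,W) \to \K(R,R)$ then induces a $\Fil$-linear functor
$$ \tau: H \otimes_{H^e} H \longrightarrow \ICoh(R \times_S R). $$
The object $\one \in H \subseteq \K(W,R)$ is $p_*$ of the transposed graph of $\Delta$. Therefore
\begin{equation} \label{eqn:horocycle}
\tau(\one \otimes h) \simeq v_* s^! h, \qquad \text{where} \qquad G = W \times_S R \xleftarrow{\;s\;} Y \times_S R \xrightarrow{\;v\;} R \times_S R.
\end{equation}

\ssec{Adjointability}

\sssec{} \label{sssec:M}
Set $M := \ICoh_0(Y \times_S W) \subseteq \K(W,Y)$ and $\epsilon := \gamma_*\Upsilon: Q \to M$. For any $T$, composition gives a functor
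$$ Q \otimes_{Q^e} \K(T,W) \longrightarrow \K(T,Y), \qquad F \otimes k \mapsto \epsilon(F) \circ k \simeq F \otimes \Delta^! k. $$
By Section \ref{sssec:kernels}, it is the exterior product for the fiber product $Y \times_W (W \times_S T)$.

Take $T = W$ and apply Lemma \ref{lem:kunneth} twice. First, $H^e \simeq \ICoh_0(W \times_S W)$, because $W$ is bounded. Second, $Q \otimes_{Q^e} H^e \simeq M$, because $Y \times_W W = Y$ is bounded. So $M$ is a right $H^e$-submodule of $\K(W,Y)$, and we have an equivalence
\begin{equation} \label{eqn:M}
Q \otimes_{Q^e} H \simeq M \otimes_{H^e} H, \qquad F \otimes h \mapsto \epsilon(F) \otimes h.
\end{equation}

\sssec{}
Since $p_*\epsilon \simeq \delta$ and $\gamma^!p^! \simeq u^!$, the adjunction $p_*: \K(W,Y) \rightleftarrows \K(W,R): p^!$ restricts to an adjunction $M \rightleftarrows H$. We obtain a commutative diagram of $\Fil$-modules
\begin{equation} \label{diag:main}
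\begin{tikzcd}[column sep=huge]
Q \otimes_{Q^e} Q \arrow[r,"a = \epsilon \otimes \delta"] \arrow[d,"\Upsilon"'] &
M \otimes_{H^e} H \arrow[r,"b = p_* \otimes \id"] \arrow[d,"\sigma"] &
H \otimes_{H^e} H \arrow[d,"\tau"] \\
\ICoh(L) \arrow[r] & \K(R,Y) \arrow[r,"p_*"] & \K(R,R).
\end{tikzcd}
\end{equation}
Here $\sigma$ is composition of kernels, and the right square commutes by associativity. By \eqref{eqn:M} and the case $T = R$ of Section \ref{sssec:M}, the left square is the model that Lemma \ref{lem:kunneth} attaches to $Y \times_W G = Y \times_S R$.

\begin{prop} \label{prop:model}
The outer rectangle of \eqref{diag:main} is a model of $L \to R \times_S R$.
\end{prop}

\begin{proof}
The image of $p_*: M \to H$ generates, and hence so does the image of $b$. It remains to see that the right square is adjointable.

For any $k \in \K(T,W)$, the functor $- \circ k$ consists of a pullback, a tensor product with a pullback of $k$, and a pushforward. Each of these commutes with $p_*$ and with $p^!$. The two commutation isomorphisms are mates, by the corresponding formula of \eqref{eqn:mates}. Hence the canonical map
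\begin{equation} \label{eqn:linear}
p^!(x) \circ k \longrightarrow p^!(x \circ k), \qquad x \in \K(W,R),
\end{equation}
is invertible.

For $T = W$, this says that the adjunction $M \rightleftarrows H$ is $H^e$-linear. So $b^R = p^! \otimes \id$, which is continuous. The value of the mate $\sigma b^R \to p^!\tau$ on a pure tensor $x \otimes k$ is then the map \eqref{eqn:linear} for $T = R$. Pure tensors generate, so the mate is invertible.
\end{proof}

\ssec{Finiteness}

\begin{lem} \label{lem:cells}
Let $m \in M$ be such that $\epsilon^R m$ is termwise perfect of level $\geq 0$. Then $m$ is the colimit of a sequence $0 = m_{-1} \to m_0 \to m_1 \to \cdots$, where $m_n/m_{n-1} \simeq \epsilon(P_n(n))$ for some $P_n \in \Perf(\Y)$.
\end{lem}

\begin{proof}
Suppose given $m_{n-1} \to m$, with cone $c$, such that $\epsilon^Rc$ is termwise perfect of level $\geq n$. Put $P_n := (\epsilon^Rc)_n$. By adjunction we get a map $\epsilon(P_n(n)) \to c$. Set $m_n := m \times_c \epsilon(P_n(n))$.

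By Section \ref{sssec:PBW}, the object $\epsilon^R\epsilon(P_n(n))$ is termwise perfect of level $\geq n$, and its $n$-th term maps isomorphically to $(\epsilon^Rc)_n$. So $\epsilon^R(m/m_n)$ is termwise perfect of level $\geq n+1$, and we can continue. The continuous conservative functor $\epsilon^R$ kills the colimit of the objects $m/m_n$.
\end{proof}

\begin{prop} \label{prop:finite}
The left square and the outer rectangle of \eqref{diag:main} are finite models.
\end{prop}

\begin{proof}
The projection $\pi: \LY \to \Y$ is affine. So the objects $\pi^*P$, for $P \in \Perf(\Y)$, generate $\QCoh(\LY)$. Under \eqref{eqn:M}, we have $a(\pi^*P) \simeq \epsilon(\CO) \otimes \delta P$ and $a^R = \id \otimes \delta^R$. Thus, for $P' \in \Perf(\Y)$,
\begin{equation} \label{eqn:cell}
a^R\big(\epsilon(P'(n)) \otimes \delta P\big) \simeq \pi^*\big(P'(n) \otimes \delta^R\delta P\big).
\end{equation}
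By Section \ref{sssec:PBW}, this object is termwise perfect of level $\geq n$. Taking $P' = \CO$ and $n = 0$ settles the left square.

For $j := ba$, we have
$$ j^Rj(\pi^*P) \simeq a^R(m \otimes \delta P), \qquad m := p^!p_*\epsilon(\CO). $$
Since $\epsilon^Rm \simeq \delta^R\delta(\CO)$, Lemma \ref{lem:cells} applies to $m$. Hence $j^Rj(\pi^*P)$ is a sequential colimit whose $n$-th subquotient has the form \eqref{eqn:cell}. Only the subquotients with $0 \leq n \leq d$ contribute to its $d$-th term, which is therefore perfect.
\end{proof}

\begin{thm} \label{thm:trace}
There is a canonical equivalence $\Tr(\HH(\Y)) \simeq \vDmod(\LY)$.
\end{thm}

\begin{proof}
Propositions \ref{prop:recognition} and \ref{prop:finite} give $(H \otimes_{H^e} H) \otimes_\Fil \Vect \simeq \vDmod(\LY)$. Restriction to the open fiber is a monoidal functor $H \otimes_\Fil \Vect \to \HH(\Y)$. It is an equivalence by Lemma \ref{lem:kunneth}, applied to $G \times_B \pt$. Finally, $- \otimes_\Fil \Vect$ is symmetric monoidal and preserves colimits, so it commutes with the formation of traces.
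\end{proof}

\section{The center of $\HH(\Y)$} \label{sec:center}

We now return to working over $\kk$, and abbreviate $\HH := \HH(\Y)$.

\ssec{The dualizing complex}

\sssec{}
For a stack $X$, let $\Psi: \ICoh(X) \to \QCoh(X)$ be the canonical $\QCoh(X)$-linear functor. Set $K_X := \Psi(\omega_X)$, and write $p: X \to X_\dR$ for the projection. We use the following facts. In the first three, $X$ is a bounded affine scheme.
\begin{enumerate}
\item The functor $\Psi$ has a fully faithful $\QCoh(X)$-linear left adjoint $\Xi$. The object $\omega_X$ is compact, and $\End(K_X) \simeq \CO_X$. See \cite[Sections 1 and 9]{ICoh}.
\item Under Serre and Verdier duality, $\Upsilon$ is dual to $\Psi$, and $p_*$ is dual to $p^!$. See \cite[Section 9.3]{ICoh} and \cite[Volume 2, Chapter 3, Section 6]{Book}.
\item The functor $\Upsilon: \QCoh(X_\dR) \to \ICoh(X_\dR)$ is an equivalence. See \cite[Proposition 2.4.4]{Crys}.
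\item For any stack $X$, renormalized de Rham cohomology is a continuous functor $\Gamma_{\mathrm{ren}}: \ICoh(X_\dR) \to \Vect$, and $\Gamma_{\mathrm{ren}} \circ p_* \simeq \Gamma(X,\Psi(-))$. See \cite[Section 9.1]{DG}.
\end{enumerate}

For classical schemes, the next lemma also follows from \cite{Av}. An analogue for Sullivan algebras is proven in \cite{FHT}.

\begin{lem} \label{lem:gorenstein}
The object $K_\Y \in \QCoh(\Y)$ is invertible.
\end{lem}

\begin{proof}
The assertion is smooth-local. So we may replace $\Y$ by a bounded affine scheme $X$ with perfect cotangent complex. Let $\U = p^!p_*$. By (3), $\U$ factors as $\Upsilon \circ \U'$ for a continuous functor $\U'$. By (2), $\U$ is self-dual, so it also factors as $(\U')^\vee \circ \Psi$. It follows that $\U(\omega_X) \simeq \U(\Xi K_X)$.

Each $\on{gr}^n\U$ is the action of a perfect complex, so $\U$ preserves the image of $\Xi$. Hence $\U(\omega_X)$ lies in that image. Now $\omega_X = p^!\omega_{X_\dR}$ is a $\U$-module, and thus a retract of $\U(\omega_X)$. We conclude that $\omega_X \simeq \Xi K_X$. As $\omega_X$ is compact, $K_X$ is perfect. Then $K_X^\vee \otimes K_X \simeq \End(K_X) \simeq \CO_X$.
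\end{proof}

\ssec{The computation}

\sssec{} \label{sssec:rigid}
For $P \in \Perf(\Y)$, the objects $\delta P$ are compact and dualizable on both sides. They generate $\HH$ and include the unit. So every object of $\HH^\cpt$ has both duals in $\HH^\cpt$, and taking duals is a monoidal equivalence $(\HH^\cpt)^\rev \simeq (\HH^\cpt)^\op$. Its ind-extension is
$$ D: \HH^\rev \xrightarrow{\;\simeq\;} \Ind((\HH^\cpt)^\op) = \HH^\vee, \qquad D(x) = \Hom(\one, x \star -). $$
The trace of $\HH$ is the ind-completion of the trace of $\HH^\cpt$, formed among small idempotent complete DG categories. There, $(-)^\op$ is a symmetric monoidal autoequivalence. We obtain
\begin{equation} \label{eqn:selfdual}
\Tr(\HH) \simeq \Tr(\HH^\rev) \simeq \Tr(\HH^\vee) \simeq \Tr(\HH)^\vee.
\end{equation}
This equivalence takes $\tr$ to $(\tr^\vee)^L \circ D$, where $(\tr^\vee)^L$ is left adjoint to the restriction $\tr^\vee: \Tr(\HH)^\vee \to \HH^\vee$.

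\begin{thm} \label{thm:center}
There is a canonical equivalence $\Z(\HH) \simeq \Tr(\HH)$. Under it, the left adjoint of $\ev$ is the functor $x \mapsto \tr(\delta(K_\Y) \star x)$.
\end{thm}

\begin{proof}
The construction of Section \ref{ssec:tau} works equally well over $\pt$, with $\Y_\dR$ in place of $R$. It gives a functor $\tau: \Tr(\HH) \to \ICoh((\LY)_\dR)$ satisfying \eqref{eqn:horocycle}. Let $\iota: \Y_\dR \to (\LY)_\dR$ be the inclusion of constant loops, and set
$$ \lambda := \Gamma_{\mathrm{ren}} \circ \iota^! \circ \tau: \Tr(\HH) \longrightarrow \Vect. $$
The base change of $v$ along $\iota$ is $p: \Y \to \Y_\dR$, and the restriction of $s$ to $\Y$ is $u$. Therefore
$$
\lambda(\tr\, h) \simeq \Gamma_{\mathrm{ren}}(p_*u^!h) \simeq \Gamma(\Y, \Psi\Upsilon\delta^Rh) \simeq \Gamma(\Y, K_\Y \otimes \delta^Rh) \simeq \Hom(\ell^{-1},h).
$$
Here $\ell := \delta(K_\Y)$, which is invertible by Lemma \ref{lem:gorenstein}.

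The universal property of the relative tensor product gives $\Tr(\HH)^\vee \simeq \Fun_{\HH^e}(\HH,\HH^\vee)$. So $\lambda$ corresponds to a map of bimodules $\phi: \HH \to \HH^\vee$, whose underlying functor is
$$ \phi(x) = \lambda(\tr(x \star -)) \simeq \Hom(\one, \ell \star x \star -) = D(\ell \star x). $$
This functor is an equivalence. Together with \eqref{eqn:selfdual}, it yields
$$ \Z(\HH) = \Fun_{\HH^e}(\HH,\HH) \xrightarrow{\;\phi\;} \Fun_{\HH^e}(\HH,\HH^\vee) \simeq \Tr(\HH)^\vee \simeq \Tr(\HH). $$
On $\Tr(\HH)^\vee$, the functor $\ev$ becomes $\phi^{-1} \circ \tr^\vee$. Its left adjoint sends $x$ to $(\tr^\vee)^L D(\ell \star x)$, which corresponds to $\tr(\ell \star x)$ under \eqref{eqn:selfdual}.
\end{proof}

Theorems \ref{thm:trace} and \ref{thm:center} together prove Theorem \ref{main}.

\ssec{The adjunction between $\HH(\Y)$ and its center} \label{ssec:adjunction}

\sssec{}
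The map $L \to Y \times_S R$ is the deformation of $\LY \to \Y^\wedge_{\LY} := \Y \times_{\Y_\dR} (\LY)_\dR$. Apply Proposition \ref{prop:recognition} to both finite models in \eqref{diag:main}. On compact objects, $b$ is the restriction of $v_*$. The same is true of induction along the map between the two filtered monads, so these two functors agree. Hence, under Theorem \ref{main}, the left adjoint of $\ev$ is the composition
$$
\HH \xrightarrow{\;\ell \star -\;} \HH \xrightarrow{\;\CO \otimes -\;} \QCoh(\Y) \underset{\QCoh(\Y \times \Y)}{\otimes} \HH \simeq \vDmod(\LY \to \Y^\wedge_{\LY}) \xrightarrow{\;\text{induction}\;} \vDmod(\LY).
$$
This is the description of \cite[Section 6.3]{Be}, preceded by the twist by $\ell$.

\begin{rem} \label{rem:pivotal}
The twist reflects the failure of pivotality. For $\Y = \mathbb P^1$, the category $\HH$ consists of quasi-coherent kernels on $\mathbb P^1 \times \mathbb P^1$ supported on the diagonal. Let $N$ be a perfect such kernel, with $\CO$-linear dual $N^*$. Up to exchanging the factors, its two monoidal duals are $N^* \otimes \mathrm{pr}_1^*K_\Y$ and $N^* \otimes \mathrm{pr}_2^*K_\Y$.

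Choose $N^*$ to be the structure sheaf of the first infinitesimal neighbourhood of the diagonal. An isomorphism between the two duals would give, after rescaling, a connection on $\CO(-2)$. No such connection exists. So $\HH(\mathbb P^1)$ is not pivotal, contrary to what is stated in \cite[Section 4.5]{Be}.
\end{rem}

\begin{thebibliography}{BFN}

\bibitem[AG]{AG} D.~Arinkin, D.~Gaitsgory, \emph{The category of singularities as a crystal and global Springer fibers}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Av]{Av} L.~Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. 150 (1999).

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis, D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BN]{BN} D.~Ben-Zvi, D.~Nadler, \emph{The character theory of a complex group}, arXiv:0904.1247.

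\bibitem[BNP]{BNP} D.~Ben-Zvi, D.~Nadler, A.~Preygel, \emph{A spectral incarnation of affine character sheaves}, Compos. Math. 153 (2017).

\bibitem[Be1]{Be} D.~Beraldo, \emph{The center of the categorified ring of differential operators}, J. Eur. Math. Soc. 23 (2021), 1999--2049. Section numbers and statements refer to arXiv:1709.07867.

\bibitem[Be2]{Sph} D.~Beraldo, \emph{The topological chiral homology of the spherical category}, arXiv:1802.08118.

\bibitem[Ch]{Ch} H.~Chen, \emph{Categorical cyclic homology and filtered $\mathcal D$-modules on stacks: Koszul duality}, arXiv:2301.06949.

\bibitem[DG]{DG} V.~Drinfeld, D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. 23 (2013).

\bibitem[FHT]{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Gorenstein spaces}, Adv. Math. 71 (1988).

\bibitem[Ga]{ICoh} D.~Gaitsgory, \emph{Ind-coherent sheaves}, Mosc. Math. J. 13 (2013).

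\bibitem[GR1]{Crys} D.~Gaitsgory, N.~Rozenblyum, \emph{Crystals and D-modules}, Pure Appl. Math. Q. 10 (2014).

\bibitem[GR2]{Book} D.~Gaitsgory, N.~Rozenblyum, \emph{A study in derived algebraic geometry}, Volumes 1 and 2, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[HM]{HM} C.~Heyer, L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[SV]{SV} C.~Scheimbauer, J.~Van Dyke, \emph{Towards invertibility of derived categories of sheaf-theoretic line operators}, arXiv:2611.18555.

\bibitem[Si]{Si} C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997.

\bibitem[Zh]{Zhu} X.~Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
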